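\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Mod}{k\text{-}\mathbf{Mod}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pr}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{hyp}[thm]{Hypothesis}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\title{Extension groups between polynomial functors\\ on an arbitrary additive category}
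\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider strict polynomial functors over a finite field of characteristic $p$, pulled back to an arbitrary small additive category along additive functors. We express their torsion and extension groups as homology groups of a Schur algebra with explicit coefficients. The source category enters only through additive torsion groups and $p-1$ operations on them. This removes the hypothesis of $\Fp$-linearity from the comparison theorems of Franjou--Friedlander--Scorichenko--Suslin and Djament--Touz\'e, and applies to the stable homology of general linear groups over any ring. We also prove a rationality theorem for Poincar\'e series, which covers all pairs of finite functors over a finite field.
\end{abstract}

\noindent{\em Keywords}: functor categories; polynomial functors; extension groups; Schur algebras; stable homology.

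\smallskip
\noindent{\em MSC 2020}: 18A25, 18G15 (19D55, 20G43, 20J06).

\section*{Introduction}

Extension and torsion groups between polynomial functors control the stable homology of general linear groups with twisted coefficients. This was proved by Betley and Suslin for finite fields (see the appendix of \cite{FFSS}) and by Scorichenko for all rings (see \cite{Dj12}). Two questions follow: in which category should these groups be computed, and what are they? Djament \cite{Dj15}, extending work of Pirashvili \cite{P93}, answered the first. When the torsion in the morphism groups of the source is bounded, such an extension group is the same among all functors as among polynomial functors of large enough degree. The present article is about the second question.

A general answer is known when the source category is $\Fp$-linear. For vector spaces over a finite field, the calculations of \cite{FLS} led to the strong comparison theorem of \cite{FFSS}, which reduces the problem to highly twisted strict polynomial functors. Cha\l upnik \cite{Ch} and Touz\'e \cite{To} then determined the effect of the twist. Djament and Touz\'e \cite{DT25,DT24} extended the comparison to all $\Fp$-linear additive categories, with coefficients in any perfect field. This leaves out free abelian groups, and modules over $\Z/p^2$, a number ring or an integral group ring. For such sources the calculations we know of have an additive functor as one argument \cite{Bo,FP,P95,LM}. They already show that the answer has a different shape.

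We give a formula valid for every additive source, with coefficients in a finite field. It rests on one observation. The functor $V\mapsto V\otimes^{\mathbf L}_\Z\Fp$ on $\Fp$-vector spaces is represented by the norm map $S^p\to\Gamma^p$, a complex of \emph{strict} polynomial functors. Its extension class $\theta$ is the one which, in \cite[Example 1.4]{Dj15}, separates extensions among all functors from extensions among additive functors. We show that the failure of an arbitrary source to be $\Fp$-linear is entirely accounted for by the powers of $\theta$. As $\theta^p=0$, only $p-1$ new complexes are needed. For the residue field of a commutative ring, the answer depends only on its Betti numbers and on whether $p$ lies in the square of the maximal ideal.

Our second result is a finiteness theorem. Under a regularity hypothesis, the Poincar\'e series of these groups is rational, and the polynomial degree bounds the order of its poles. Here the functors need not be strict. To our knowledge this is new even over a finite field.

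Several tools are borrowed. Linearizing simplicial resolutions (\S\ref{s-lin}) is a method of Djament and Touz\'e \cite{DT25}. Passing to a large finite field comes from \cite{FFSS}. The role of $\theta$ in the change of rings $\Z\to\Fp$ appears, when one argument is additive, in the work of Franjou and Pirashvili \cite{FP}. The main new steps are the normal form of Proposition~\ref{normal} and the interpolation argument of \S\ref{s-rat}.

\section{Statement of the results}

\begin{hyp}
Throughout, $k$ is a field with $p^s$ elements and $\A$ is a small additive category. We fix additive functors $\pi:\A^{op}\to\Mod$ and $\rho:\A\to\Mod$. No finiteness or torsion condition is imposed on $\A$, $\pi$ or $\rho$.
\end{hyp}

Let $\V_k$ be the category of finite-dimensional vector spaces, with duality $V\mapsto V^\vee$. Let $\F(\A;k)$ be the category of all functors $\A\to\Mod$, and put $\F(k)=\F(\V_k;k)$. We write $I$ for the inclusion functor and $I^{(i)}$ for its Frobenius twists. In $\F(k)$ the latter depend only on $i\in\Z/s$. A \emph{bifunctor} is a functor $\V_k\times\V_k\to\Mod$. Functors and bifunctors are extended to all vector spaces by filtered colimits. They are called \emph{finite} if they are polynomial with finite-dimensional values. The word \emph{degree} refers to the degree of Eilenberg and Mac Lane, and \emph{weight} to the degree of a homogeneous strict polynomial functor \cite{FS}.

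For a bifunctor $B$ we study the Hochschild homology
\[H_*(\A;B(\pi,\rho))\]
of $\A$ with coefficients in $(a,b)\mapsto B(\pi(a),\rho(b))$. For $B=F\boxtimes G$ this is the group $\Tor^{k[\A]}_*(F\circ\pi,G\circ\rho)$, taken among all functors. Extension groups are a special case. If $\pi$ and $F$ have finite-dimensional values and $F^\sharp(V)=F(V^\vee)^\vee$, then
\begin{equation}\label{dual}
\Ext^*_{\F(\A;k)}(G\circ\rho,\,F^\sharp\circ\pi^\vee)\simeq H_*(\A;(F\boxtimes G)(\pi,\rho))^\vee .
\end{equation}
We state our results in homology and leave this translation implicit.

Complexes are graded homologically, and hyperhomology is denoted like homology. For a complex $Y$ of bifunctors, $H_*(k;Y)$ is the homology of $\V_k$ with coefficients in $(V,V')\mapsto Y(V^\vee,V')$. If $Y$ is strict polynomial of weights $(w,w)$, then $H^\Pp_*(Y)$ is the corresponding homology of the Schur category. It is the Hochschild homology of the Schur algebra $S(w,w)$ with coefficients in $Y((k^w)^\vee,k^w)$. Components with two different weights contribute zero to $H_*^\Pp$.

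If $C$ is a complex of functors in degrees $\geq0$, then $B(I,C)$ denotes the complex of bifunctors obtained by applying $B(V,-)$ to the simplicial object attached to $C(V')$ and normalizing. This construction preserves quasi-isomorphisms in $C$ \cite{DP}.

Finally, $E$ is the graded vector space with one basis vector in each even degree $\geq0$. For $Y$ strict polynomial, $Y(I,E\otimes I)$ inherits a grading from $E$, which is added to the homological degree.

\smallskip

We first recall the situation over a large finite field. We explain in \S\ref{s-known} how this form of the result follows from the literature.

\begin{thm}[\cite{FFSS,Ch,To}]\label{known}
Let $Y$ be a complex, in degrees $\geq0$, of strict polynomial bifunctors of weights $(w,w)$, with $w<|k|$. Then
\[H_*(k;Y)\simeq H_*^\Pp\bigl(Y(I,E\otimes I)\bigr).\]
\end{thm}

Our formula is built from $p$ universal complexes. By \cite{FS}, the algebra of self-extensions of the strict polynomial functor $I^{(1)}$ is $k[\theta]/\theta^p$, where $\theta$ is the class of
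\[0\to I^{(1)}\to S^p\to\Gamma^p\to I^{(1)}\to0 .\]
For $1\leq n\leq p-1$, choose an exact sequence of functors of weight $p$, with finite-dimensional values, which represents $\theta^n$. Deleting its two end terms gives a complex $C_n$ in degrees $0,\dots,2n-1$. It has homology $I^{(1)}$ in degrees $0$ and $2n-1$. We take $C_1=[S^p\to\Gamma^p]$, and we put $C_0=I^{(1)}$.

The multiplicities of these complexes come from additive homological algebra. Let $\Lambda=k[\eps]/\eps^2$ with $\eps$ of degree $1$. A \emph{mixed complex} is a dg $\Lambda$-module $(X,\partial)$. A \emph{string} of length $n$ in $X$ is a sequence $(x_0,\dots,x_{n-1})$ with $\partial x_0=0$ and $\partial x_j=-\eps x_{j-1}$. As the strings of length $n$ vary, the classes $[x_0]$ form a subspace $Z_n$ of $H_*(X)$, and the classes $[\eps x_{n-1}]$ form a subspace $D_{n+1}$. We have
\begin{equation}\label{filt}
0=D_1\subset D_2\subset\dots\subset Z_2\subset Z_1=H_*(X).
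\end{equation}
The rule $[x_0]\mapsto[\eps x_{n-1}]$ defines an isomorphism $\beta_n:Z_n/Z_{n+1}\to D_{n+1}/D_n$ of degree $2n-1$. These are the differentials of the usual spectral sequence of a mixed complex. We put
\[U_0(X)=Z_p/D_p,\qquad U_n(X)=Z_n/Z_{n+1}\quad(1\leq n\leq p-1).\]

Let $W$ be the ring of Witt vectors of $k$. Let $K=W\oplus W\eps$ be the dg algebra with $\partial\eps=p$, which is a $\Z$-flat resolution of $k$. Choose a semi-free resolution $\Pi\to\pi$, in degrees $\geq0$, over the dg category $K\otimes_\Z\A^{op}$. It is unique up to homotopy equivalence. The complex
\[T=\Pi\otimes_\A\rho\]
computes the torsion groups $\Tor^\A_*(\pi,\rho)$ taken among \emph{additive} functors to abelian groups. It is a dg module over $K\otimes_\Z k=(k\otimes_{\Fp}k)[\eps]/\eps^2$. It therefore splits into mixed complexes $T^i$, $i\in\Z/s$, where $\lambda\in k$ acts on $T^i$ through $\pi$ as $\lambda^{p^i}$ does through $\rho$.

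\begin{defi}
For $i\in\Z$, read modulo $s$, we set
\[C^i=\bigoplus_{n=0}^{p-1}U_n(T^i)\otimes C_n .\]
This is a complex of strict polynomial functors of weight $p$, with homology $H_*(T^i)\otimes I^{(1)}$.
\end{defi}

Our first theorem replaces $\A$ by $\V_k$. It holds for all bifunctors, polynomial or not.

\begin{thm}\label{thA}
There is an isomorphism, natural in the bifunctor $B$,
\[H_*(\A;B(\pi,\rho))\simeq H_*\Bigl(k;\,B\bigl(I,\bigoplus_{i\in\Z/s}C^i\circ I^{(i-1)}\bigr)\Bigr).\]
\end{thm}

The second replaces $\A$ by a Schur algebra. There is no condition on the size of $k$.

\begin{thm}\label{thB}
Let $B$ be a strict polynomial bifunctor of weights $(d,e)$, with $d,e\geq1$. There is an isomorphism of graded vector spaces
\[H_*(\A;B(\pi,\rho))\simeq H^\Pp_*\Bigl(B\bigl(I^{(e)},\ \bigoplus_{j\geq0}C^{\,j+1-e}\circ(E\otimes I)^{(j)}\bigr)\Bigr).\]
\end{thm}

Only the component of weights $(dp^e,dp^e)$ contributes on the right, so only finitely many $j$ matter. All homological degrees are thus computed over the single algebra $S(dp^e,dp^e)$, which has finite dimension and finite global dimension.

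For commutative rings the complexes $C^i$ are easy to write down. Let $R$ be a commutative ring and $\m$ a maximal ideal with $R/\m=k$. By \emph{the case $(R,\m)$} we mean that $\A$ is the category of finitely generated projective $R$-modules, $\rho(a)=a/\m a$ and $\pi=\rho^\vee$.

\begin{thm}\label{thC}
In the case $(R,\m)$ we have $C^i=0$ for $i\neq0$ in $\Z/s$. Put $T_*=\Tor^R_*(k,k)$, and let $\eps\in T_1=\m/\m^2$ be the class of $p$.
\begin{enumerate}
\item If $p\in\m^2$, then $C^0=T_*\otimes I^{(1)}$.
\item If $p\notin\m^2$, then $T_*$ is free over $k[\eps]/\eps^2$ and $C^0=(T_*/\eps T_*)\otimes[S^p\to\Gamma^p]$.
\end{enumerate}
In particular, for $R$ noetherian, $H_*(\A;B(\pi,\rho))$ depends only on $B$, on the Betti numbers of $k$ over $R$, and on whether $p\in\m^2$.
\end{thm}

For example, all the rings $\Z/p^m$ with $m\geq2$ give the same groups. A ramified prime of a number ring gives the same groups as the ideal $(t)$ of $k[t]$.

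For $B$ polynomial, Scorichenko's theorem \cite{Dj12} states that
\[H_*(GL_\infty(R);B(\pi,\rho))\simeq H_*(GL_\infty(R);k)\otimes H_*(\A;B(\pi,\rho)),\]
where $R$ is any ring and $\A$ is its category of finitely generated projective modules. Theorem~\ref{thB} identifies the second factor. For the integers we obtain the following.

\begin{cor}
Let $B$ be a strict polynomial bifunctor over $\Fp$ of weights $(d,e)$, with $d,e\geq1$. The stable homology of $GL_n(\Z)$ with coefficients in $B((\Fp^n)^\vee,\Fp^n)$ is
\[H_*(GL_\infty(\Z);\Fp)\otimes H^\Pp_*\Bigl(B\bigl(I^{(e)},\bigoplus_{j\geq0}[S^p\to\Gamma^p]\circ(E\otimes I)^{(j)}\bigr)\Bigr).\]
\end{cor}

\begin{ex}
Take $B=I\boxtimes I$, so that only $j=0$ contributes. By \cite{FS}, $H_*^\Pp(I^{(1)}\boxtimes\Gamma^p)$ and $H_*^\Pp(I^{(1)}\boxtimes S^p)$ are one-dimensional, in degrees $0$ and $2p-2$. Inserting $E$ multiplies the Poincar\'e series by $1/(1-t^{2p})$, since the cross effects contribute nothing. The second factor therefore has series $(1+t^{2p-1})/(1-t^{2p})$, in agreement with \cite{Bo,FP}.
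\end{ex}

We end with the finiteness theorem. Say that a graded vector space has \emph{rational growth of order $\leq r$} if it is finite-dimensional in each degree and its Poincar\'e series is a rational function whose poles are roots of unity, each of order at most $r$. Its dimensions are then eventually given by a quasi-polynomial of degree $<r$.

\begin{thm}\label{thD}
The following have rational growth of order $\leq\min(d,e)$.
\begin{enumerate}
\item $H_*(\A;B(\pi,\rho))$, when $\Tor_*^\A(\pi,\rho)$ has finite total dimension and $B$ is any finite bifunctor of degrees at most $(d,e)$.
\item $\Tor_*^{k[\A]}(F\circ\pi,G)$ in the case $(R,\m)$, when $R$ is noetherian, $R_\m$ is regular, $F\in\F(k)$ is finite of degree $\leq d$, and $G:\A\to\V_k$ is any polynomial functor of degree $\leq e$.
\end{enumerate}
In particular, $\Ext^*_{\F(k)}(F,G)$ has a rational Poincar\'e series for all finite functors $F$ and $G$.
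\end{thm}

\section{Tools and first reductions}

\subsection{Linearizing resolutions}\label{s-lin}

Call an additive functor $P:\A^{op}\to\mathbf{Ab}$ \emph{flat} if it is a filtered colimit of representable functors $\A(-,x_j)$. Flat functors are stable under direct sums and under tensor product with a torsion-free group. The terms of $\Pi$ are therefore flat.

If $P$ is flat, its linearization $k[P]$ is a filtered colimit of projective functors. For $G\in\F(\A;k)$ we then have
\[G(P):=k[P]\otimes^{\mathbf L}_{k[\A]}G\simeq\operatorname{colim}_jG(x_j).\]
If $P$ is a complex of flat functors in degrees $\geq0$, let $P_\bullet$ be the associated simplicial object, and let $G(P)$ be the normalized complex of $G(P_\bullet)$. When $P$ resolves an additive functor $L$, the simplicial object $k[P_\bullet]$ resolves $k[L]$, because weak equivalences of simplicial sets preserve homology. Hence $G(P)$ computes $\Tor_*^{k[\A]}(k[L],G)$.

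\begin{pr}\label{lin}
Let $P_V\to V\otimes_k\pi$ be a flat resolution, natural in $V\in\V_k$. For every functor $M:\V_k\times\A\to\Mod$, or bounded complex of such functors, there is a natural isomorphism
\[H_*(\A;M(\pi,-))\simeq H_*\bigl(k;(V,V')\mapsto M(V,P_{V'})\bigr).\]
In particular $H_*(\A;B(\pi,\rho))\simeq H_*(k;B(I,C))$, where $C(V)=P_V\otimes_\A\rho$.
\end{pr}

\begin{proof}
Consider the simplicial vector space
\[k[(P_{V'})_\bullet(a)]\otimes M(V^\vee,a').\]
It is contravariant in $(a,V)$ and covariant in $(a',V')$. Form its Hochschild complex with respect to both $\A$ and $\V_k$. Taking homology over $\A$ first gives $M(V^\vee,P_{V'})$, hence the right-hand side.

Alternatively, replace the first factor by the quasi-isomorphic $k[V'\otimes\pi(a)]$. As a functor of $V'$, this is the filtered colimit of the projectives $k[\Hom(U^\vee,V')]$, where $U\subset\pi(a)$ is finite-dimensional. Taking homology over $\V_k$ first then gives $M(\pi(a),a')$, hence the left-hand side.

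For the last assertion, $B(V,\rho(-))$ takes the value $B(V,P\otimes_\A\rho)$ on a flat functor $P$, since $B$ commutes with filtered colimits.
\end{proof}

\subsection{The obstruction to lifting}

For $V\in\V_k$, construct a semi-free resolution $Q(V)\to V$ over $K$ as follows. Start from the free module on the set $V$, and adjoin, degree by degree, one generator for every cycle to be killed. This is functorial in $V$, and $Q(V)_0=W[V]$. For each $V$, the module $Q(V)$ is homotopy equivalent to $K^{\dim V}$.

Fix $i\in\Z/s$. Let $K\to\Lambda$ be the morphism which fixes $\eps$ and sends $x\in W$ to $\bar x^{p^i}$. For a mixed complex $X$, put
\[\Phi^i(X)(V)=Q(V)\otimes_KX .\]
The K\"unneth map is a natural isomorphism
\begin{equation}\label{kun}
I^{(i)}\otimes H_*(X)\simeq H_*(\Phi^i(X)).
\end{equation}
So $\Phi^i$ induces a triangulated functor $\mathbf D(\Lambda)\to\mathbf D(\F(k))$, which preserves direct sums.

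For $1\leq n\leq\infty$, let $X_n$ be the free $\Lambda$-module on generators $y_j$ of degree $2j$, for $0\leq j<n$, with $\partial y_0=0$ and $\partial y_j=-\eps y_{j-1}$. For $n$ finite, its homology has basis $[y_0]$, $[\eps y_{n-1}]$. A string of length $n$ in $X$ is the same as a morphism from a shift of $X_n$ to $X$. The complex $X_\infty$ is a resolution of $k$. The map $S:X_\infty\to X_\infty[2]$, $y_j\mapsto y_{j-1}$, gives exact sequences
\[0\to X_n\to X_\infty\xrightarrow{S^n}X_\infty[2n]\to0 .\]
Thus $\Phi^i(X_\infty)\simeq I^{(i)}$, and $\Phi^i(X_n)$ is the fibre of $\eta^n$, where
\[\eta=\Phi^i(S)\in\Ext^2_{\F(k)}(I^{(i)},I^{(i)}).\]

\begin{lm}\label{eta}
The class $\eta$ is a nonzero multiple of $\theta\circ I^{(i-1)}$.
\end{lm}

\begin{proof}
This extension group is one-dimensional and spanned by $\theta\circ I^{(i-1)}$ \cite{FLS,FS}. So we only have to show that the fibre $\Phi^i(\Lambda)$ of $\eta$ does not split. This complex is obtained from $Q/pQ$ by twisting the scalars, so we may take $i=0$.

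Let $\Omega(V)$ be the kernel of $W[V]\to V$. The natural map from $Q(V)$ to $[\Omega(V)\to W[V]]$ is a quasi-isomorphism between complexes of free $W$-modules. Hence $\Phi^0(\Lambda)$ is represented by $[\Omega(V)/p\to k[V]]$. Its first homology is $pW[V]/p\Omega(V)\simeq V$.

Suppose that the complex splits. The functor $V\mapsto k[V]$ is projective in $\F(k)$, so the inclusion $V\hookrightarrow\Omega(V)/p$ has a natural retraction. Push out $0\to\Omega(V)\to W[V]\to V\to0$ along this retraction. We get an extension
\[0\to V\to\widetilde V\to V\to0\]
of functors to abelian groups, in which multiplication by $p$ maps the quotient isomorphically onto the subfunctor. But an extension of additive functors is additive, and an additive functor on $\V_k$ is killed by $p$. This is a contradiction.
\end{proof}

\subsection{A normal form}

\begin{pr}\label{normal}
For every mixed complex $X$ there is an isomorphism in $\mathbf D(\F(k))$
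\[\Phi^i(X)\simeq\bigoplus_{n=0}^{p-1}U_n(X)\otimes C_n\circ I^{(i-1)} .\]
\end{pr}

\begin{proof}
By Lemma~\ref{eta}, $\Phi^i(X_n)\simeq C_n\circ I^{(i-1)}$ for $1\leq n\leq p-1$. Since $\theta^p=0$ we also have $\eta^p=0$. Therefore the map $\Phi^i(X_p)\to\Phi^i(X_\infty)\simeq I^{(i)}$ has a section $\sigma$.

For $1\leq n\leq p-1$, choose a homogeneous basis of $U_n(X)=Z_n/Z_{n+1}$. Represent each basis vector by a string of length $n$, that is, by a morphism $X_n[a]\to X$. Applying $\Phi^i$ gives a morphism
\[U_n(X)\otimes C_n\circ I^{(i-1)}\to\Phi^i(X).\]
Under \eqref{kun}, its effect on homology is given by the classes $[x_0]$ and $[\eps x_{n-1}]$ of the chosen strings. The former lift a basis of $Z_n/Z_{n+1}$. The latter lift a basis of $D_{n+1}/D_n$, because $\beta_n$ is bijective.

Next choose a homogeneous basis of $U_0(X)=Z_p/D_p$, and represent each vector by a morphism $X_p[a]\to X$. Applying $\Phi^i$ and precomposing with $\sigma$ gives a morphism $U_0(X)\otimes I^{(i)}\to\Phi^i(X)$. Its effect on homology is given by classes lifting the chosen basis.

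By \eqref{filt}, all these classes together form a basis of $H_*(X)$. The sum of our morphisms is therefore an isomorphism on homology.
\end{proof}

\subsection{Comparison over a large field}\label{s-known}

We deduce Theorem~\ref{known} from two published results. Write $\Ext_\Pp$ and $\otimes_\Pp$ for extension groups and tensor products of strict polynomial functors. Put $Y^{(r)}=Y(I^{(r)},I^{(r)})$, and let $E_r\subset E$ be the part in degrees $<2p^r$.

The first is \cite[Theorem 3.10]{FFSS}. If $F$ and $G$ are strict polynomial of weight $w\leq|k|$, with finite-dimensional values, and $j$ is fixed, then
\[\Ext^j_\Pp(F^{(r)},G^{(r)})\to\Ext^j_{\F(k)}(F^{(r)},G^{(r)})\simeq\Ext^j_{\F(k)}(F,G)\]
is bijective for $r$ large. Its dual is a special case of the map
\[H_*(k;Y)\simeq H_*(k;Y^{(r)})\to H^\Pp_*(Y^{(r)}),\]
which is induced by a natural map of Hochschild complexes. For $r$ large, this map is thus bijective in degrees $\leq j$ when $Y=\Gamma^w(k^w\otimes I)\boxtimes\Gamma^w(k^w\otimes I)$. That bifunctor is a projective generator in weights $(w,w)$. Resolving by sums of copies of it, we see that the map is bijective in degrees $<j$ for every $Y$.

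The second is the formality theorem of \cite{Ch,To}, which we state in dual form. In the derived category of strict polynomial bifunctors in $(V,V')$,
\[\Gamma^w(V\otimes I^{(r)})\otimes^{\mathbf L}_\Pp\Gamma^w(V'\otimes I^{(r)})\simeq\Gamma^w(V\otimes V'\otimes E_r),\]
where the right side has zero differential. Derived tensor product of $Y$ with the two sides gives
\[H^\Pp_*(Y^{(r)})\simeq H_*^\Pp(Y(I,E_r\otimes I)).\]
In degrees $<2p^r$ we may replace $E_r$ by $E$. Theorem~\ref{known} follows.

\subsection{Scalars and carries}

In this subsection $k'$ is a field with $p^N$ elements. The algebra of the multiplicative monoid of $k'$ is split semisimple over $k'$, with characters $\lambda\mapsto\lambda^w$ for $0\leq w\leq p^N-1$. Every complex $Y$ of bifunctors over $k'$ therefore splits according to the characters by which scalars act in its two variables. The two actions of a scalar agree on Hochschild homology. So \emph{only the summands with equal characters contribute to $H_*(k';Y)$}.

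Let $1\leq w\leq p^N-1$, and write $w=\sum_{f\in\Z/N}w_fp^f$ in base $p$. For $n\geq1$ put
\[\Sigma_n(w)=\{f-j: w_f\neq0,\ 0\leq j<n\}\subset\Z/N .\]

\begin{lm}\label{carry}
Let $\mu$ be a nonempty multiset of at most $n$ elements of $\Z/N$, with $\sum_{i\in\mu}p^i\equiv w\pmod{p^N-1}$. Then $w$ has at most $n$ nonzero digits, and $\mu$ is supported in $\Sigma_n(w)$.

Let $J$ be an interval of fewer than $N$ integers whose image in $\Z/N$ contains $\Sigma_n(w)$. If all exponents are lifted to $J$, then $\sum_{i\in\mu}p^i=\sum_fw_fp^f$.
\end{lm}

\begin{proof}
As long as possible, replace $p$ copies of some $i$ by one copy of $i+1$. This preserves the congruence, and it stops after fewer than $n$ steps. The result is the expansion in base $p$ of an integer in $[1,p^N-1]$ congruent to $w$, that is, of $w$. This proves the first assertions.

It also shows that every step $i\mapsto i+1$ takes place inside $\Sigma_n(w)$. Since $|J|<N$, the lifts of $i$ and $i+1$ to $J$ are consecutive integers. Each step therefore preserves the lifted sum.
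\end{proof}

\begin{lm}\label{strict}
Let $Y$ be a complex of finite bifunctors over $k'$, of degree $\leq n$ in each variable, with $n^2<N$. Suppose that scalars act in both variables by the same character. Then, for some $j$, the complex $Y(I^{(j)},I^{(j)})$ underlies a complex of strict polynomial bifunctors of weights $(w',w')$, with $w'<|k'|$.
\end{lm}

\begin{proof}
Let $\lambda\mapsto\lambda^w$ be the character. If $w=0$, the bifunctors are constant. So assume $w\geq1$ and $Y\neq0$.

The action of linear maps in either variable is a function of degree $\leq n$ on an $\Fp$-vector space of matrices. It is thus a combination of products of at most $n$ additive functions. We may take these additive functions of the form $x^{p^i}$, with $x$ a matrix entry and $i\in\Z/N$. By homogeneity we may keep only the nonconstant products whose exponents satisfy $\sum p^i\equiv w$.

By Lemma~\ref{carry}, all the $i$ that occur lie in $\Sigma_n(w)$, which has at most $n^2<N$ elements. Precomposition with $I^{(j)}$ translates this set by $j$. Choose $j$ so that the translate avoids $N-1$, and lift the exponents to $J=[0,N-2]$. By the same lemma, all the products are now monomials of one and the same degree $w'<p^{N-1}$.

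Functoriality, the commutation of the two actions and compatibility with the differential are identities between polynomials of degree $<|k'|$ in each indeterminate. They hold on $k'$-points, so they hold formally.
\end{proof}

\section{Proofs}

\subsection{The comparison theorems}

\begin{proof}[Proof of Theorem~\ref{thA}]
Put $P_V=Q(V)\otimes_K\Pi$. Without its differential it is a sum of shifts of $\Pi$, so its terms are flat. The natural map $P_V\to V\otimes_k\pi$ is a quasi-isomorphism, because $Q(V)$ is homotopy equivalent to $K^{\dim V}$. Proposition~\ref{lin} thus gives $H_*(\A;B(\pi,\rho))\simeq H_*(k;B(I,C))$, with
\[C(V)=Q(V)\otimes_KT=\bigoplus_{i\in\Z/s}\Phi^i(T^i)(V).\]
By Proposition~\ref{normal}, $C$ is isomorphic in $\mathbf D(\F(k))$ to $\bigoplus_iC^i\circ I^{(i-1)}$. Using a projective resolution, realize this isomorphism by two quasi-isomorphisms of complexes in degrees $\geq0$. They do not depend on $B$, and $B(I,-)$ preserves them.
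\end{proof}

\begin{proof}[Proof of Theorem~\ref{thB}]
Choose a multiple $N$ of $s$ with $N>e+\log_pd$. Let $k'\supset k$ be the field with $p^N$ elements, and denote extension of scalars by a prime. Since $B$ is strict polynomial, $k'\otimes B(\pi,\rho)=B'(\pi',\rho')$.

The complex $W(k')\otimes_W\Pi$ is a semi-free resolution of $\pi'$, so the complex attached to $(\pi',\rho')$ is $k'\otimes_kT\otimes_kk'$. Its component of index $i\in\Z/N$ is the mixed complex $k'\otimes_kT^{i\bmod s}$. Theorem~\ref{thA} over $k'$ therefore gives
\[k'\otimes H_*(\A;B(\pi,\rho))\simeq H_*\Bigl(k';B'\bigl(I,\bigoplus_{i\in\Z/N}(C^i)'\circ I^{(i-1)}\bigr)\Bigr).\]

Decompose the coefficients according to the weight $\mu_i$ of $B'$ in each summand. We have $\sum\mu_i=e$. On the component of index $\mu$, a scalar $\lambda$ acts by $\lambda^d$ in the first variable and by $\lambda^{\sum\mu_ip^i}$ in the second. So this component contributes only if
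\[\sum\mu_ip^i\equiv d\pmod{p^N-1}.\]
Apply Lemma~\ref{carry} with $w=d$, $n=e$ and $J=\{1-e,\dots,\lfloor\log_pd\rfloor\}$. It shows that the solutions are exactly the families $(\mu_i)_{i\in J}$ with $\sum\mu_i=e$ and $\sum\mu_ip^i=d$.

Precompose both variables with the self-equivalence $I^{(e)}$ of $\V_{k'}$, which does not change the homology, and put $j=i+e-1$. The sum of the contributing components becomes the part of weights $(dp^e,dp^e)$ of the strict polynomial complex
\[B'\bigl(I^{(e)},\bigoplus_{j\geq0}(C^{\,j+1-e})'\circ I^{(j)}\bigr).\]
As $dp^e<p^N$, Theorem~\ref{known} applies to it. Since $H^\Pp_*$ commutes with extension of scalars, the two sides of Theorem~\ref{thB} become isomorphic over $k'$. They thus have the same dimension in each degree.
\end{proof}

\subsection{Commutative rings}

\begin{proof}[Proof of Theorem~\ref{thC}]
Additive functors on $\A^{op}$ are $R$-modules. Take for $\Pi$ a Tate resolution of $k$ over $K\otimes_\Z R$, obtained by adjoining exterior and divided power variables. Then $T=\Pi\otimes_Rk$ is a graded-commutative dg algebra, and the operator $\eps$ is multiplication by a cycle $\eps\in T$ of degree $1$. Since $\partial\eps=p$ in $\Pi$, the class of this cycle in $H_1(T)=\m/\m^2$ is the class of $p$.

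The two actions of $k$ on $H_0(T)=k$ agree. For $i\neq0$ the dg algebra $T^i$ therefore has $H_0=0$, and so it is acyclic.

Suppose $p\in\m^2$, and write $\eps=\partial u$ in $T$. For every cycle $x$, the elements
\[x_j=(-1)^ju^jx/j!\qquad(0\leq j<p)\]
form a string of length $p$. Hence $Z_p=H_*(T)$. So $\beta_n=0$ for $n<p$, and $U_0=T_*$ is the only nonzero multiplicity.

Suppose $p\notin\m^2$. Choose an ideal $\m^2\subset\mathfrak n\subset\m$ such that $\m/\mathfrak n$ is one-dimensional and spanned by $p$. Let $\delta$ be the connecting map on $T_*$ attached to
\[0\to k\xrightarrow{p}R/\mathfrak n\to k\to0 .\]
Lift a cycle $x$ to $\tilde x\in\Pi\otimes_RR/\mathfrak n$. The identity $\partial(\eps\tilde x)=p\tilde x-\eps\partial\tilde x$ shows that $\delta\eps+\eps\delta=\mathrm{id}$ on $T_*$. Hence the kernel and the image of $\eps$ on $T_*$ coincide, that is, $Z_2=D_2$. So $T_*$ is free over $k[\eps]/\eps^2$, and $U_1=T_*/\eps T_*$ is the only nonzero multiplicity.

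For $R$ noetherian, the Poincar\'e series of $U_1$ is in this case that of $T_*$ divided by $1+t$. The last assertion now follows from Theorem~\ref{thA}.
\end{proof}

\subsection{Poincar\'e series}\label{s-rat}

\begin{pr}\label{rat}
Let $Y$ be a bounded complex of finite bifunctors whose homology has degree $\leq e$ in one of the two variables. Then $H_*(k;Y)$ has rational growth of order $\leq e$.
\end{pr}

\begin{proof}
Duality on $\V_k$ exchanges the two variables, so we may assume that the hypothesis holds in the second. We may also assume that $Y$ lies in degrees $\geq0$.

\emph{Strict complexes.} Suppose first that $Y$ is strict polynomial of weights $(w,w)$, with $w<|k|$. For positive integers $w_1,\dots,w_r$ with sum $w$, let $Y_{w_1,\dots,w_r}(V,V')$ be the component of $Y(V,V'^{\oplus r})$ of weight $w_j$ in the $j$-th copy of $V'$. It is a summand of the $r$-th cross effect of $Y$, so it is acyclic for $r>e$.

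Let $h_{w_1,\dots,w_r}(t)$ be the Poincar\'e series of $H^\Pp_*(Y_{w_1,\dots,w_r})$. It is a polynomial, because Schur algebras, and hence their enveloping algebras over the perfect field $k$, have finite global dimension \cite{Do}. Decompose $Y(I,E\otimes I)$ along the basis of $E$. By Theorem~\ref{known}, the Poincar\'e series of $H_*(k;Y)$ is
\[\sum_{r\leq e}\ \sum_{w_1+\dots+w_r=w}h_{w_1,\dots,w_r}(t)\sum_{0\leq a_1<\dots<a_r}t^{2(w_1a_1+\dots+w_ra_r)} .\]
The inner sum is a monomial divided by $\prod_{j=1}^r\bigl(1-t^{2(w_j+\dots+w_r)}\bigr)$. This proves the assertion in the strict case.

\emph{Restriction of scalars.} Now let $Y$ be arbitrary, with terms of degree $\leq n$ in each variable. Put $Y_m(V,V')=Y(V,V'^{\oplus m})$. Let $k'/k$ be an extension of degree $m$, with $sm>n^2$, and let $\tau:\V_{k'}\to\V_k$ be restriction of scalars.

Apply Proposition~\ref{lin} to the category $\V_{k'}$, with the additive functors $a\mapsto\tau(a^\vee)$ and $\tau$. The functor $V\otimes_k\tau(a^\vee)=\Hom_{k'}(a,V\otimes_kk')$ is representable in $a$, so it is its own flat resolution. We get $C(V)=\tau(V\otimes_kk')\simeq V^{\oplus m}$, whence
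\[k'\otimes H_*(k;Y_m)\simeq H_*\bigl(k';\,k'\otimes Y(\tau,\tau)\bigr).\]
The complex $k'\otimes Y(\tau,\tau)$ satisfies the same degree bounds as $Y$. Decompose it under scalars, and discard the summands with different characters. By Lemma~\ref{strict}, each of the finitely many remaining summands becomes strict, of weight $<|k'|$, after a Frobenius twist. The twist changes neither the homology $H_*(k';-)$ nor the degree bounds. By the strict case, $H_*(k;Y_m)$ has rational growth of order $\leq e$ for all large $m$.

\emph{Interpolation.} Let $\mathrm{cr}_rY$ be the $r$-th cross effect of $Y$ in the second variable, evaluated diagonally. Then $Y_m$ is the direct sum, over $r$, of $\binom mr$ copies of $\mathrm{cr}_rY$. These complexes are acyclic for $r>e$. The others have finite-dimensional homology in each degree, being summands of $Y_m$ for large $m$. Let $g_r(t)$ be the Poincar\'e series of $H_*(k;\mathrm{cr}_rY)$. The series of $H_*(k;Y_m)$ is
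\[f_m(t)=\sum_{r=0}^e\binom mr g_r(t),\]
a polynomial of degree $\leq e$ in $m$. By Lagrange interpolation, $f_1$ is a $\mathbb Q$-linear combination of the $f_m$ for any $e+1$ large values of $m$. So $f_1$ has the required form, and $Y_1=Y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thD}]
(1) The complex $C=\bigoplus_iC^i\circ I^{(i-1)}$ is a bounded complex of finite functors. A functor of degree $\leq e$ takes a complex in degrees $[0,\ell]$ to a complex in degrees $[0,e\ell]$ \cite{DP}. So $Y=B(I,C)$ is a bounded complex of finite bifunctors, of degree $\leq d$ in the first variable.

The homology of $C$ is additive, so $\bigoplus_jC(V_j)\to C(\bigoplus_jV_j)$ is a quasi-isomorphism. The $(e+1)$-st cross effect of $Y$ in the second variable is therefore quasi-isomorphic to that of $B$, evaluated on the $C(V_j)$. This vanishes. Theorem~\ref{thA} and Proposition~\ref{rat}, applied in each variable, give the result.

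(2) By Proposition~\ref{lin}, the groups in question are $H_*(k;F\boxtimes L)$, where $L(V)=G(P_V)$. The homology of $L(V)$ is $\Tor^{k[\A]}_*(k[V\otimes\pi],G)$. For a given $V$, it can be computed from $\dim V$ copies of a fixed finite resolution of $k$ by finitely generated projective $R$-modules. So $L$ has finitely many nonzero homology functors, and they have finite-dimensional values. They have degree $\leq e$, by the argument used in (1).

By \cite[Theorem 1.12]{Dj15}, an extension group between finite functors of $\F(k)$ can be computed among the functors of degree $\leq n$, for $n$ large. That category has enough finite projectives. Hence the bounded derived category of finite functors embeds fully faithfully in $\mathbf D(\F(k))$. Its image is a triangulated subcategory containing the homology functors of $L$, so it contains $L$. We may thus assume that $L$ is a bounded complex of finite functors, and Proposition~\ref{rat} applies.

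The last assertion is the case $R=k$, by \eqref{dual}.
\end{proof}

\begin{rem}
\begin{enumerate}
\item If $\A$ is $\Fp$-linear, one can take $\Pi=\Pi_0\otimes_kX_\infty$, where $\Pi_0$ is a free resolution of $\pi$ over $k\otimes_{\Fp}\A^{op}$. Then $T$ is quasi-isomorphic to a mixed complex with $\eps=0$, and only $C_0$ occurs. This is the setting of \cite{DT25}. That article allows infinite perfect fields of coefficients, which we have not treated.

\item When the torsion of the groups $\A(a,b)$ is bounded, the results of \cite{Dj15} and \eqref{dual} show that Theorem~\ref{thB} also computes, in any given cohomological degree, the extension groups among polynomial functors of large enough degree.

\item Theorem~\ref{thB} applies directly to functors obtained from vector spaces through additive functors. Others are reached by d\'evissage. Consider, for instance, a polynomial functor from finitely generated free abelian groups to $\V_{\Fp}$. It is a quotient of a finite sum of truncated group algebras. The powers of the augmentation ideal give it a finite filtration whose quotients factor through reduction modulo $p$. Theorem~\ref{thD} then yields
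\[\dim\Ext^j(F,G)=O(j^{\min(d,e)-1})\]
for \emph{all} such functors $F$ and $G$, of degrees $d,e\geq1$. It gives rationality of the Poincar\'e series when one of the two factors through reduction modulo $p$. We do not know whether the series is rational when neither does.
\end{enumerate}
\end{rem}

\begin{thebibliography}{99}

\bibitem{Bo} M.~B\"okstedt.
The topological Hochschild homology of $\Z$ and $\Z/p$.
Preprint, Bielefeld, 1985.

\bibitem{Ch} M.~Cha\l upnik.
Derived Kan extension for strict polynomial functors.
{\em Int. Math. Res. Not.}, 2015(20):10017--10040.

\bibitem{Dj12} A.~Djament.
Sur l'homologie des groupes unitaires \`a coefficients polynomiaux.
{\em J. K-Theory}, 10:87--139, 2012.

\bibitem{Dj15} A.~Djament.
Groupes d'extensions et foncteurs polynomiaux.
{\em J. Lond. Math. Soc.}, 92:63--88, 2015. Statements are numbered as in the preprint of July 2014.

\bibitem{DT24} A.~Djament and A.~Touz\'e.
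The homology of additive functors in prime characteristic.
arXiv:2407.10522.

\bibitem{DT25} A.~Djament and A.~Touz\'e.
Homology of strict polynomial functors over $\Fp$-linear additive categories.
{\em Doc. Math.}, 2025. doi:10.4171/DM/1047.

\bibitem{DP} A.~Dold and D.~Puppe.
Homologie nicht-additiver Funktoren. Anwendungen.
{\em Ann. Inst. Fourier}, 11:201--312, 1961.

\bibitem{Do} S.~Donkin.
On Schur algebras and related algebras, I.
{\em J. Algebra}, 104:310--328, 1986.

\bibitem{FFSS} V.~Franjou, E.~M. Friedlander, A.~Scorichenko and A.~Suslin.
General linear and functor cohomology over finite fields.
{\em Ann. of Math.}, 150:663--728, 1999.

\bibitem{FLS} V.~Franjou, J.~Lannes and L.~Schwartz.
Autour de la cohomologie de Mac Lane des corps finis.
{\em Invent. Math.}, 115:513--538, 1994.

\bibitem{FP} V.~Franjou and T.~Pirashvili.
On the Mac Lane cohomology for the ring of integers.
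{\em Topology}, 37:109--114, 1998.

\bibitem{FS} E.~M. Friedlander and A.~Suslin.
Cohomology of finite group schemes over a field.
{\em Invent. Math.}, 127:209--270, 1997.

\bibitem{LM} A.~Lindenstrauss and I.~Madsen.
Topological Hochschild homology of number rings.
{\em Trans. Amer. Math. Soc.}, 352:2179--2204, 2000.

\bibitem{P93} T.~Pirashvili.
Polynomial approximation of Ext and Tor groups in functor categories.
{\em Comm. Algebra}, 21:1705--1719, 1993.

\bibitem{P95} T.~Pirashvili.
On the topological Hochschild homology of $\Z/p^k\Z$.
{\em Comm. Algebra}, 23:1545--1549, 1995.

\bibitem{To} A.~Touz\'e.
A construction of the universal classes for algebraic groups with the twisting spectral sequence.
{\em Transform. Groups}, 18:539--556, 2013.

\end{thebibliography}
\end{document}
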